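\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newenvironment{pf}[1][pf]{\par\medskip\noindent #1: }{\qquad$\diamond$\par\medskip}

\newcommand{\ploi}{PL_o(I)}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Bleak's Theorem on\\[3pt]
Non-solvable Groups of Homeomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Write $\ploi$ for the group of increasing piecewise-linear
homeomorphisms of $[0,1]$ with finitely many breakpoints, and $W$ for
the direct sum of the groups $\Z$, $\Z\wr\Z$, $(\Z\wr\Z)\wr\Z,\ldots$.
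Bleak proved that the non-solvable subgroups of $\ploi$ are exactly
those containing a copy of $W$. We give a short, self-contained proof
from the chain rule and a displacement argument of Calegari. Towers,
transition chains and Thompson's group $F$ play no part. The proof also
applies to piecewise projective homeomorphisms of the line.

\tableofcontents

\section{Introduction}

Throughout, $I=[0,1]$, and $\ploi$ is the group of increasing
piecewise-linear homeomorphisms of $I$ having finitely many
breakpoints. We reprove the main theorem of Bleak's paper
\cite{BleakMin}, which says that a single group $W$ is the only
obstruction to solvability for subgroups of $\ploi$. The subgroups are
arbitrary, and need not be finitely generated. In particular, the
theorem covers all subgroups of Thompson's group $F$ and of its
generalizations $F_n$.

Two of our ingredients are known, one from Brin and Squier \cite{BS}
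and one from Calegari \cite{Calegari}. Both are proved in full in
section 2, so the argument depends on no outside result. Section 1.1
gives the algebraic statements, section 1.2 gives the one geometric
statement behind them, and section 3 proves them.

\subsection{The Algebraic Statements and Their Background}

For a group $C$, the (restricted) wreath product $C\wr\Z$ is
$\left(\bigoplus_{k\in\Z}C\right)\rtimes\langle t\rangle$, where $t$
has infinite order and conjugation by $t$ raises the index $k$ by one.
The direct sum is the \emph{base group}. We identify $C$ with the
summand of index $0$, so that $C$ and $t$ generate $C\wr\Z$. Put
\[
W_0=1,\qquad W_n=W_{n-1}\wr\Z\quad(n\geq1),\qquad
W=\bigoplus_{n\geq0}W_n .
\]
Thus $W_1\cong\Z$, and $W_n$ is generated by $n$ elements.

\begin{theorem}[Bleak]\label{main}
A subgroup $H\leq\ploi$ contains a copy of $W$ if and only if $H$ is
not solvable.
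\end{theorem}

The only earlier proof we know of is Bleak's
\cite{BleakDiss,BleakMin}. It relies on his description of derived
length by towers of nested orbitals \cite{BleakGeo}, and on Brin's
ubiquity theorem for $F$ \cite{BrinU}. It then treats several kinds of
groups separately. If there is a transition chain, a long analysis of
six types of orbitals produces Brin's group $B$ of \cite{BrinEG}. If
there is an infinite ascending or descending tower, two further
constructions produce infinite wreath products. Groups whose towers are
all finite need two more cases. Much of this effort goes into
controlling what the chosen elements do away from the orbitals for
which they were chosen.

The proof below needs none of these results and no such division into
cases. We move the \emph{whole} support of a finitely generated
subgroup of the derived group off itself with one element. Used along
the derived series, this step builds each $W_n$. Used again, it makes
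the supports of the $W_n$ disjoint.

Write $G^{(0)}=G$, $G^{(1)}=G'$, $G^{(2)},\ldots$ for the derived
series of $G$. The first use of the step gives the following finite
form of the theorem.

\begin{proposition}\label{finite}
Let $G\leq\ploi$ and $n\geq1$. Then $G$ contains a copy of $W_n$ if and
only if $G^{(n-1)}\neq1$.
\end{proposition}

The case $n=2$ is due to Guba and Sapir \cite{GS}, and is implicit in
\cite{BS}.

Bleak draws two corollaries from Theorem \ref{main}, and their
derivation is unchanged. Virtually solvable subgroups of $\ploi$ are
solvable, and (with the classification in \cite{BleakAlg}) each
non-solvable subgroup contains copies of all the solvable ones. His
separate theorems on embedding $B$ and the infinite wreath products
carry further information, as does the result of Bleak, Brough and
Hermiller \cite{BBH} that finitely generated non-solvable subgroups
contain $B$. We neither use nor reprove those theorems.

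\subsection{Definitions and the Geometric Statement}

Groups act on the right, with $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. Let
$G$ be a group of increasing homeomorphisms of $I$. Its \emph{support}
$\Supp(G)$ is the open set of points moved by at least one element of
$G$. The components of $\Supp(G)$ are the \emph{orbitals} of $G$. An
orbital is an open interval whose ends are fixed by $G$, so it is
$G$-invariant. For a subgroup $A$ we have $\Supp(A^g)=\Supp(A)g$.

\begin{proposition}\label{step}
Let $G\leq\ploi$, and let $A$ be a non-trivial finitely generated
subgroup of $G'$. Then there is $g\in G$ such that
\begin{enumerate}
\item the groups $A^{g^k}$, $k\in\Z$, have pairwise disjoint supports,
and
\item $\langle A,g\rangle\cong A\wr\Z$.
\end{enumerate}
\end{proposition}

The substance of this proposition is in Calegari's proof that stable
commutator length vanishes in subgroups of $\ploi$ \cite{Calegari}.
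Commuting conjugates of this kind have since been used to study bounded
cohomology, including that of piecewise projective groups
\cite{FFL,CFFLM}. Our contribution is the deduction of Theorem
\ref{main} from this one step, in sections 3.2 and 3.3.

\section{The Geometry We Need}

Nothing in this section is new. We start with a standard observation.

\begin{remark}\label{sum}
Groups of homeomorphisms of $I$ with pairwise disjoint supports
generate their direct sum.
\end{remark}

Indeed, each group preserves its own support and fixes all other
points. Hence the groups commute, and each factor of a product of
elements from distinct groups is recovered by restricting the product
to the corresponding support.

The next lemma is the slope argument of Brin and Squier \cite{BS}. It
is our only use of piecewise linearity.

\begin{lemma}\label{slopes}
If $G\leq\ploi$ and $A\leq G'$ is finitely generated, then the closure
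of $\Supp(A)$ lies in $\Supp(G)$.
\end{lemma}

\begin{pf}
Let $x\in I$ be fixed by $G$. By the chain rule, each one-sided slope
at $x$ defines a homomorphism from $G$ to the abelian group $\R_{>0}$,
and so equals $1$ on $G'$. Being piecewise linear, each element of $G'$
is therefore the identity near $x$. Finitely many generators of $A$ are
all the identity on one neighborhood of $x$, and this neighborhood
misses $\Supp(A)$.
\end{pf}

The following lemma and its proof are Calegari's (see the proof of
Theorem A in \cite{Calegari}).

\begin{lemma}\label{displace}
Let $G$ be a group of increasing homeomorphisms of $I$, and let
$K_1,\ldots,K_m$ be compact intervals in $\Supp(G)$. Then some $g\in G$
satisfies $K_ig\cap K_i=\emptyset$ for every $i$.
\end{lemma}

\begin{pf}
We induct on $m$, the case $m=0$ being trivial. Write $K_m=[a,b]$. The
supremum of the orbit $aG$ is at least $a$. It is also fixed by $G$, so
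it is not in $[a,b]$. Hence $ah>b$ for some $h\in G$.

For $i<m$, the intervals $K_i$ and $K_ih^{-1}$ lie in the same orbital
of $G$. Choose a compact interval $L_i$ in that orbital containing
both. By induction there is $f\in G$ with $L_if\cap L_i=\emptyset$ for
all $i<m$. The element $f^{-1}$ has the same property, so we may assume
that $af\geq a$.

Set $g=fh$. Then $ag\geq ah>b$, so $K_mg\cap K_m=\emptyset$. For $i<m$
we have
\[
K_ig\cap K_i=(K_if\cap K_ih^{-1})h\subseteq(L_if\cap L_i)h=\emptyset,
\]
as required.
\end{pf}

\section{Building the Key Groups}

\subsection{One wreath product}

\begin{pf}[pf of Proposition \ref{step}]
Let $K$ be the closure of $\Supp(A)$. By Lemma \ref{slopes}, the
orbitals of $G$ cover the compact set $K$. They are open and disjoint,
so $K$ meets only finitely many of them, say $O_1,\ldots,O_m$, and each
$K\cap O_i$ is compact. Choose compact intervals $K_i$ with
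$K\cap O_i\subseteq K_i\subset O_i$, and take $g$ from Lemma
\ref{displace}.

The interval $K_ig$ lies wholly on one side of $K_i$. As $g$ is
increasing, $K_ig^{k+1}$ lies on that same side of $K_ig^k$ for every
$k\in\Z$. So for each $i$ the intervals $K_ig^k$ are pairwise disjoint,
and they all lie in $O_i$. The sets $Kg^k$ are therefore pairwise
disjoint, which proves (1).

By Remark \ref{sum}, the groups $A^{g^k}$ generate
$M=\bigoplus_{k\in\Z}A^{g^k}$, and conjugation by $g$ shifts the
summands. Every element of $M$ preserves the non-empty set $\Supp(A)$,
whereas $g^k$ moves this set off itself when $k\neq0$. Thus
$g^k\notin M$ for $k\neq0$, and
$\langle A,g\rangle=M\rtimes\langle g\rangle\cong A\wr\Z$.
\end{pf}

\subsection{Finding $W_n$ along the derived series}

\begin{pf}[pf of Proposition \ref{finite}]
Suppose $G^{(n-1)}\neq1$. We find $W_n$ by induction on $n$, for all
$G$ at once. A non-trivial increasing homeomorphism has infinite order,
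which settles $n=1$. If $n>1$, then $(G')^{(n-2)}\neq1$, so $G'$ has a
subgroup $A\cong W_{n-1}$. This group is non-trivial and finitely
generated, and Proposition \ref{step}(2) gives a copy of
$A\wr\Z\cong W_n$ in $G$.

For the converse we need only check that $W_n^{(n-1)}\neq1$, which is
clear for $n=1$. For $n>1$, the group $W_n'$ lies in the base group of
$W_{n-1}\wr\Z$. Projection to the summand of index $0$ sends $[a,t]$ to
$a^{-1}$ for each $a\in W_{n-1}$, so it maps $W_n'$ onto $W_{n-1}$. It
therefore maps $W_n^{(n-1)}$ onto $W_{n-1}^{(n-2)}$, which is
non-trivial by induction.
\end{pf}

\subsection{Assembling $W$ in a non-solvable group}

It remains to separate the copies of the $W_n$ from one another. We
recall the statement.

\begin{mainagain}
A subgroup $H\leq\ploi$ contains a copy of $W$ if and only if $H$ is
not solvable.
\end{mainagain}

\begin{pf}
If $H$ contains $W$, then it contains every $W_n$, and by Proposition
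\ref{finite} it is not solvable.

Suppose $H$ is not solvable. Then neither is $H'$, so $H'$ contains a
copy of every $W_n$, again by Proposition \ref{finite}. We choose
subgroups $A_1,A_2,\ldots$ of $H'$, one at a time, so that
$A_n\cong W_n$ and the supports are pairwise disjoint.

Let $n\geq1$, and suppose that $A_1,\ldots,A_{n-1}$ have been chosen.
Take any copy $E$ of $W_n$ in $H'$, and put
\[
A=\langle A_1,\ldots,A_{n-1},E\rangle\leq H'.
\]
This group is non-trivial and finitely generated. By Proposition
\ref{step}(1), there is $g\in H$ such that $A$ and $A^g$ have disjoint
supports. Set $A_n=E^g$. Since $H'$ is normal in $H$, we have
$A_n\leq H'$. Since $A_n\leq A^g$, its support misses the supports of
$A_1,\ldots,A_{n-1}\leq A$. This completes the inductive choice.

By Remark \ref{sum}, the subgroup of $H$ generated by all the $A_n$ is
$\bigoplus_{n\geq1}A_n\cong W$.
\end{pf}

Because slopes entered only through Lemma \ref{slopes}, the argument
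reaches beyond $\ploi$.

\begin{remark}
Let $H$ be a group of increasing homeomorphisms of $I$, and write $H_x$
for the stabilizer of $x$. Suppose there is $d\geq1$ such that, for
every $x\in I$, each element of $(H_x)^{(d)}$ is the identity near $x$.
If $H$ is not solvable, then $H$ contains a copy of $W$.
\end{remark}

\begin{pf}
If $G\leq H$ fixes $x$, then $G^{(d)}\leq(H_x)^{(d)}$. So Lemma
\ref{slopes}, and with it Proposition \ref{step}, holds for all
$G\leq H$ with $G^{(d)}$ in place of $G'$. When $G$ is non-solvable, so
is $G^{(d)}$, and the induction of section 3.2 shows that every
non-solvable $G\leq H$ contains every $W_n$. The construction of the
$A_n$ above now applies with the normal subgroup $H^{(d)}$ in place of
$H'$.
\end{pf}

For example, let $H$ consist of increasing piecewise projective
homeomorphisms of $\R$ with finitely many pieces, and identify
$[-\infty,\infty]$ with $I$. The one-sided germs at a fixed point come
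from a point stabilizer in $PSL_2(\R)$, which is metabelian. The remark
applies with $d=2$, so Theorem \ref{main} holds for these groups as
well.

\begin{thebibliography}{99}

\bibitem{BleakDiss}
C. Bleak, \emph{Solvability in groups of piecewise-linear
homeomorphisms of the unit interval}, Dissertation, Binghamton
University, 2005, arXiv:math/0510399.

\bibitem{BleakAlg}
C. Bleak, \emph{An algebraic classification of some solvable groups of
homeomorphisms}, J. Algebra \textbf{319} (2008), 1368--1397.

\bibitem{BleakGeo}
C. Bleak, \emph{A geometric classification of some solvable groups of
homeomorphisms}, J. London Math. Soc. (2) \textbf{78} (2008), 352--372.

\bibitem{BleakMin}
C. Bleak, \emph{A minimal non-solvable group of homeomorphisms}, Groups
Geom. Dyn. \textbf{3} (2009), 1--37, arXiv:math/0608182.

\bibitem{BBH}
C. Bleak, T. Brough, and S. Hermiller, \emph{Determining solubility for
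finitely generated groups of PL homeomorphisms}, arXiv:1507.06908.

\bibitem{BrinU}
M. G. Brin, \emph{The ubiquity of Thompson's group $F$ in groups of
piecewise linear homeomorphisms of the unit interval}, J. London Math.
Soc. (2) \textbf{60} (1999), 449--460.

\bibitem{BrinEG}
M. G. Brin, \emph{Elementary amenable subgroups of R. Thompson's group
$F$}, Internat. J. Algebra Comput. \textbf{15} (2005), 619--642.

\bibitem{BS}
M. G. Brin and C. C. Squier, \emph{Groups of piecewise linear
homeomorphisms of the real line}, Invent. Math. \textbf{79} (1985),
485--498.

\bibitem{Calegari}
D. Calegari, \emph{Stable commutator length in subgroups of $PL^+(I)$},
Pacific J. Math. \textbf{232} (2007), 257--262, arXiv:math/0607482.

\bibitem{CFFLM}
C. Campagnolo, F. Fournier-Facio, Y. Lodha, and M. Moraschini, \emph{An
algebraic criterion for the vanishing of bounded cohomology},
arXiv:2311.16259.

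\bibitem{FFL}
F. Fournier-Facio and Y. Lodha, \emph{Second bounded cohomology of
groups acting on $1$-manifolds and applications to spectrum problems},
arXiv:2111.07931.

\bibitem{GS}
V. S. Guba and M. V. Sapir, \emph{On subgroups of R. Thompson's group
$F$ and other diagram groups}, Sb. Math. \textbf{190} (1999),
1077--1130.

\end{thebibliography}
\end{document}
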